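\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\title{The category of all orbifolds in local charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{construction}[prop]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\co}{\colon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Pgr}{Pgr}
\DeclareMathOperator{\pr}{pr}
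\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
By a theorem of Pohl, the category of reduced orbifolds is isomorphic to a category of marked proper effective \'etale Lie groupoids. We remove the hypotheses ``reduced'' and ``effective''. For this, the underlying topological space is replaced by a presheaf of sets on manifolds. An orbifold is then a presheaf with three gluing properties which is covered by local charts, and an orbifold map is any natural transformation. The charts need no compatibility data. We show that the marking of a groupoid has to record the maps from surfaces, and that it need not record more. The description of morphisms is valid precisely for target groupoids with discrete isotropy groups.
\end{abstract}

\maketitle

\section{Introduction}

An orbifold can be described by local charts or by a proper \'etale Lie groupoid. For reduced orbifolds, whose local groups act effectively, Pohl \cite{Pohl} turned the passage between these descriptions into an isomorphism of categories. She marks each groupoid with a homeomorphism from its orbit space to a topological space, and she admits only those Morita equivalences which respect the markings. Tommasini \cite{Tommasini} developed her maps in local charts into a bicategory of reduced orbifolds and left the non-reduced case as an open problem.

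For non-reduced orbifolds the traditional atlases do not match the groupoids, as observed by Henriques and Metzler \cite{HM}. Hinich and Vaintrob \cite{HV} and Pronk, Scull and Tommasini \cite{PST} proposed atlases in which abstract embeddings of charts and their compositions are part of the data. They showed that these atlases describe the same objects as the groupoids do, up to equivalence. To our knowledge, no isomorphism of categories has been obtained in this generality. The obstacle is that a non-reduced orbifold may have nontrivial automorphisms which are the identity on its underlying space. In fact, the literal extension of Pohl's theorem is false, since its composition of morphisms is not well-defined (Example~\ref{wall}).

In this article we prove the theorem for all orbifolds by using a finer, but still set-valued, marking. To a Lie groupoid $G$ we assign the presheaf $\ol G$ which sends a manifold to the set of isomorphism classes of principal $G$-bundles on it. Its value on a point is the orbit space. We define an orbifold to be a presheaf which has three elementary gluing properties and is covered by charts $(V,\Gamma,\varphi)$, where the finite group $\Gamma$ need not act effectively on $V$. Orbifold maps are arbitrary natural transformations. Neither changes of charts nor cocycles occur in these definitions. We prove the following.
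\begin{enumerate}[(1)]
\item The resulting category of orbifolds is isomorphic to the category of marked proper \'etale Lie groupoids (Theorem~\ref{main}). It contains Pohl's category as a full subcategory (Corollary~\ref{reduced}).
\item If the marking records only manifolds of dimension at most $d$, then the groupoid category is well-defined if and only if $d\geq 2$ (Theorem~\ref{main}). Pohl's marking corresponds to $d=0$.
\item Properness may be dropped from (1) if more general local models are allowed (Theorem~\ref{etale}). This is the full range of the method: generalized morphisms into a Lie groupoid $H$ correspond to natural transformations into $\ol H$ if and only if $H$ has discrete isotropy groups (Theorem~\ref{ff}).
\end{enumerate}

The question whether a stack is determined by its functor of isomorphism classes was raised in algebraic geometry by Lieblich and Osserman \cite{LO}. They answered it for several classes of stacks, among them the classifying stacks of finite groups. Theorem~\ref{ff} settles the smooth analogue for all \'etale stacks and for their morphisms. Our gluing properties, and the idea of enlarging a universal element in Section~\ref{sec_charts}, are modeled on Brown's representability theorem \cite{Brown}. Presenting a groupoid by a space with connected leaves is a known device of foliation theory, see Kock and Moerdijk \cite{KoMo}. For reduced orbifolds, the use of plots on the underlying set goes back to Iglesias, Karshon and Zadka \cite{IKZ}.

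The paper is organized as follows. Section~\ref{sec_back} contains the background on groupoids and the definition of orbifolds. In Section~\ref{sec_marked} we introduce the markings and show that points and curves do not suffice. In Section~\ref{sec_homom} we identify morphisms of groupoids with natural transformations. Section~\ref{sec_charts} contains the main step, the construction of a groupoid from charts which come without gluing data. In Section~\ref{sec_surf} we reduce the marking to surfaces, and in Section~\ref{sec_cat} we deduce the isomorphisms of categories.

As in \cite{Pohl}, our results concern ordinary categories. We do not construct the bicategory asked for in \cite{Tommasini}. However, the groups of $2$-automorphisms can be recovered from our category (Remark~\ref{twocells}).\\

\textit{Notation and conventions:}
Manifolds are smooth, Hausdorff, second-countable and of pure dimension. This includes the object and arrow manifolds of Lie groupoids. For paracompact orbifolds see Remark~\ref{paracompact}. To avoid set-theoretic issues we work in a small category equivalent to that of all manifolds. Connected spaces are nonempty, and $\pr$ denotes the evident projection of a product. A presheaf is a contravariant functor from manifolds to sets.

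\section{Groupoids, plots, and orbifolds}\label{sec_back}

In this section we collect the facts on Lie groupoids that we need, and we define the orbifold category.

\subsection{Lie groupoids and stacks}

We use the terminology of \cite{MM,Pohl}. A Lie groupoid $G$ has objects $G_0$, arrows $G_1$, source and target maps $s,t$, and orbit space $|G|$. We denote by $[G]$ the stack of principal $G$-bundles. Thus a map from a manifold $M$ to $[G]$ is given by smooth maps from the members of an open cover of $M$ to $G_0$, together with a $G_1$-valued cocycle. By a \textit{stack} we always mean one which is equivalent to some $[G]$. It is \textit{\'etale of dimension $n$} if $G$ can be chosen \'etale with $\dim G_0=n$. The following facts are standard, see \cite[Chapter~5]{MM} and \cite{BX,Lerman}.
\begin{enumerate}[(G1)]
\item Up to isomorphism, each morphism $[G]\to[H]$ is given by homomorphisms $G\leftarrow K\to H$, where $K$ is the pullback of $G$ to a countable open cover of $G_0$. A homomorphism induces an equivalence of stacks if and only if it is a weak equivalence.
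\item Let $p\co N\to\mc X$ be a submersion from a manifold to a stack. For each map from a manifold $M$ to $\mc X$, the fibered product $M\times_{\mc X}N$ is a manifold and projects submersively to $M$. If $M$ is a point, it is called a \textit{fiber} of $p$. If $p$ is surjective, then $N\times_{\mc X}N\rightrightarrows N$ is a Lie groupoid with stack $\mc X$.
\item A Lie groupoid is Morita equivalent to an \'etale one if and only if its isotropy groups are discrete.
\item An \'etale groupoid $G$ is proper if and only if $|G|$ is Hausdorff and is covered by open sets over which $G$ is Morita equivalent to the action groupoid $\Gamma\ltimes V$ of a finite group on a connected manifold.
\end{enumerate}

\subsection{Plots}

Let $X$ be a presheaf. The elements of $X(M)$ are called \textit{plots}, and $|X|$ denotes the value of $X$ on a point. By restriction to points, a plot $x\in X(M)$ defines a map $|x|\co M\to|X|$. We endow $|X|$ with the final topology for all these maps. For an open set $U\subseteq|X|$, the plots $x$ with $|x|(M)\subseteq U$ form a subpresheaf $X|_U$. The restriction of an arbitrary plot $x$ to $|x|^{-1}(U)$ is called its part \textit{over $U$}.

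For a stack $\mc X$ let $\ol{\mc X}(M)$ be the set of isomorphism classes of maps $M\to\mc X$. We often use the same letter for a map and its class. For $\mc X=[G]$ we write $\ol G$. Then $|\ol G|=|G|$ as topological spaces. These presheaves are usually not sheaves, as the two double coverings of the circle show for $G=\Z/2$.

\begin{defi}
A \textit{plot space} is a presheaf $X$ with the following properties.
\begin{enumerate}[(P1)]
\item For each countable family of manifolds $M_k$ of equal dimension, the map $X(\coprod_k M_k)\to\prod_k X(M_k)$ is bijective.
\item If $M$ is the union of two open sets $A$ and $B$, and if $a\in X(A)$ and $b\in X(B)$ agree on $A\cap B$, then some plot on $M$ restricts to $a$ and $b$.
\item If $q\co M'\to M$ is a surjective submersion with connected fibers, then $q^*\co X(M)\to X(M')$ is injective. Its image contains each plot $z$ which is \textit{locally a pullback}, in the sense that $M$ is covered by open sets $W$ with $z|_{q^{-1}(W)}\in q^*X(W)$.
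\end{enumerate}
\end{defi}

We stress that (P2) does not assert uniqueness.

\subsection{Orbifolds}

Let a finite group $\Gamma$ act smoothly on a manifold $V$. A plot of $\ol{\Gamma\ltimes V}$ on $M$ is just the isomorphism class of a principal $\Gamma$-covering of $M$ together with an equivariant smooth map from this covering to $V$.

\begin{defi}\label{deforb}
An \textit{orbifold chart} of dimension $n$ on a presheaf $X$ is a triple $(V,\Gamma,\varphi)$ consisting of a connected $n$-manifold $V$, a finite group $\Gamma$ acting smoothly on $V$, and an isomorphism $\varphi\co\ol{\Gamma\ltimes V}\to X|_U$ for some open set $U\subseteq|X|$. An \textit{orbifold} is a plot space $X$ such that $|X|$ is Hausdorff and is covered by countably many orbifold charts of the same dimension. An \textit{orbifold map} is a natural transformation between orbifolds. The resulting category is denoted by $\Orb$.
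\end{defi}

\section{Marked groupoids and their homomorphisms}\label{sec_marked}

In this section we transfer the definitions of \cite[Sections~3, 6 and~7]{Pohl} to our markings. Let $d\in\N_0\cup\{\infty\}$, and let $X^{(d)}$ denote the restriction of a presheaf $X$ to the manifolds of dimension at most $d$.

\begin{defi}
A \textit{$d$-marked groupoid} is a triple $(G,\alpha,X)$ consisting of a proper \'etale Lie groupoid $G$, a presheaf $X$ on the manifolds of dimension at most $d$, and an isomorphism $\alpha\co\ol G{}^{(d)}\to X$. A \textit{homomorphism} $\varphi\co(G,\alpha,X)\to(H,\beta,Y)$ is a homomorphism $G\to H$ of Lie groupoids. It induces the natural transformation
\[
\varphi_*=\beta\circ\ol\varphi{}^{(d)}\circ\alpha^{-1}\co X\to Y.
\]
It is a \textit{unit weak equivalence} if it is a weak equivalence, $X=Y$ and $\varphi_*=\id_X$.
\end{defi}

\begin{defi}\label{defpgr}
Two $d$-marked groupoids are \textit{unit Morita equivalent} if both receive a unit weak equivalence from a third one. Two homomorphisms $\varphi\co G\to H$ and $\varphi'\co G'\to H'$ of $d$-marked groupoids are \textit{unit Morita equivalent} if there are a homomorphism $\chi\co K\to L$ of $d$-marked groupoids and unit weak equivalences
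\[
G\xleftarrow{\ \eps\ }K\xrightarrow{\ \eps'\ }G',\qquad
H\xleftarrow{\ \delta\ }L\xrightarrow{\ \delta'\ }H'
\]
with $\delta\chi=\varphi\eps$ and $\delta'\chi=\varphi'\eps'$. The objects and morphisms of $\Pgr_d$ are the unit Morita equivalence classes of $d$-marked groupoids and of their homomorphisms. Morphisms are composed by choosing composable representatives.
\end{defi}

For $d=0$ the marking amounts to a bijection from $|G|$ to a set, along which one can transport the topology. This is the marking of \cite{Pohl}. The following example shows that, without effectiveness, Definition~\ref{defpgr} does not always yield a category. It uses an automorphism found by Wall \cite{Wall}.

\begin{example}\label{wall}
Let $d\leq1$. Let $K$ be the group of the $32$ bijections $x\mapsto ax+b$ of $\Z/8$, written $(a,b)$. Set $c(1)=c(7)=0$ and $c(3)=c(5)=4$. Then $\omega(a,b)=(a,b+c(a))$ is an automorphism of $K$. Conjugation by $(e,r)$ sends $(a,b)$ to $(a,eb+(1-a)r)$. Taking $e=1$ and $r=2$ for $a=3$, and $e=1$ and $r=1$ for $a=5$, we see that $\omega$ preserves each conjugacy class. But $\omega$ is not inner. Indeed, $a=1$ would force $e=1$, and then $a=7$ and $a=3$ would give $2r=0$ and $2r=4$.

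We consider finite groups as groupoids, marked by the identity. On a connected manifold of dimension at most $1$, a principal bundle is determined by the conjugacy class of its monodromy. Hence $\tau=\omega\times\id$ is a unit weak equivalence of $K\times K$. Let $S$ be the symmetric group on the set $K$, and define
\[
\Delta\co K\to K\times K,\quad \Delta(g)=(g,g),\qquad
\rho\co K\times K\to S,\quad \rho(g,h)(k)=gkh^{-1}.
\]
Then $\rho$ and $\rho\tau$ are unit Morita equivalent. The action $\rho\Delta$ has a fixed point, whereas $\rho\tau\Delta$ has none, because $\omega$ is not inner. If these two homomorphisms were connected by unit Morita equivalences, they would differ by automorphisms of $K$ and of $S$. As all automorphisms of $S$ are inner, this is impossible. Thus the composition in $\Pgr_0$ and $\Pgr_1$ is not well-defined.
\end{example}

\section{Groupoid homomorphisms in terms of plots}\label{sec_homom}

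In this section we show that morphisms into an \'etale stack are the same as natural transformations of plots. We call a morphism of stacks $\mc A\to\mc B$ a \textit{connected cover} if its pullback along each map from a manifold to $\mc B$ is a surjective submersion of manifolds with connected fibers. Such covers are produced by attaching handles.

\begin{construction}\label{handles}
Let $M$ be a manifold, and let $h_k\co A_k\to B_k$ be diffeomorphisms between open subsets of $M$, indexed by a subset of $\Z$. Set $D=\R\times(-\infty,1)$ and $E=(0,1)\times(0,3)$. We glue the \textit{handles} $A_k\times E$ to $M\times D$ by
\[
(m,\sigma,\tau)\mapsto
\begin{cases}
(m,\,4k+\sigma,\,\tau)&\text{if $\tau<1$,}\\
(h_k(m),\,4k+2+\sigma,\,3-\tau)&\text{if $\tau>2$.}
\end{cases}
\]
The images of these maps, the \textit{feet} of the handles, are pairwise disjoint. The graph of the gluing map is closed, since $D$ contains no point with second coordinate $1$. Hence we obtain a Hausdorff manifold $L$ which contains $M\times D$ and the handles as open subsets.
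\end{construction}

\begin{lemma}\label{cover}
Each Lie groupoid $G$ admits a connected cover $N\to[G]$ by a manifold of dimension $\dim G_0+2$.
\end{lemma}

\begin{proof}
Each $g\in G_1$ lies on a local bisection $b$, and each $g'$ near $g$ can be joined to $b(s(g'))$ within its $s$-fiber. Hence there are countably many local bisections $b_k\co A_k\to G_1$ whose images meet every component of every $s$-fiber. Let $N$ arise from $G_0$ by attaching handles for the maps $t\circ b_k$. We map $G_0\times D$ and $A_k\times E$ to $[G]$ by projecting to $G_0$. We glue these maps by the identity on the first foot of each handle and by $b_k$ on the second. The result is a surjective submersion.

Its fiber over $x\in G_0$ consists of $s^{-1}(x)\times D$ and of strips attached to this set. If $x\in A_k$, then one of the strips joins $\{1_x\}\times D$ to $\{b_k(x)\}\times D$. By the choice of the $b_k$, the fiber is connected.
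\end{proof}

\begin{lemma}\label{descent}
Let $q\co\mc A\to\mc B$ be a connected cover, and let $a,b$ be morphisms from $\mc B$ to an \'etale stack $[H]$. Then each isomorphism $aq\to bq$ is the pullback of a unique isomorphism $a\to b$.
\end{lemma}

\begin{proof}
An isomorphism $a\to b$ is a compatible family of isomorphisms over all maps from manifolds to $\mc B$. So we may assume that $\mc A$ and $\mc B$ are manifolds, the compatibility being a consequence of uniqueness. The statement is local on $\mc B$. We may therefore assume that $a,b$ are smooth maps to $H_0$. An isomorphism $aq\to bq$ is then a smooth map $\theta\co\mc A\to H_1$ with $s\theta=aq$ and $t\theta=bq$. On the connected fiber $q^{-1}(m)$ it takes values in the discrete set of arrows from $a(m)$ to $b(m)$. Hence $\theta$ factors uniquely through $q$, and the factor is smooth since $q$ is a surjective submersion.
\end{proof}

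\begin{prop}\label{isplot}
If $\mc Y$ is an \'etale stack, then $\ol{\mc Y}$ is a plot space.
\end{prop}

\begin{proof}
Property (P1) is clear. So is (P2), because gluing over two open sets involves no cocycle condition. The injectivity in (P3) follows from Lemma~\ref{descent}. Suppose that $z|_{q^{-1}(W_k)}\cong q^*x_k$ for an open cover $(W_k)$. By Lemma~\ref{descent}, the resulting transition isomorphisms descend to a cocycle of isomorphisms between the $x_k$. It glues them to a map $x$ with $q^*x\cong z$.
\end{proof}

\begin{lemma}\label{extend}
Let $p\co N\to\mc X$ be a connected cover of a stack by a manifold, and let $Y$ be a plot space.
\begin{enumerate}[\rm(i)]
\item A natural transformation $\ol{\mc X}\to Y$ is determined by its value on $p$.
\item Let $u\in Y(N)$, let $(U_i)$ be an open cover of $|\ol{\mc X}|$, and set $N_i=|p|^{-1}(U_i)$. Suppose that $\Phi_i\co\ol{\mc X}|_{U_i}\to Y$ are natural transformations with $\Phi_i(p|_{N_i})=u|_{N_i}$. Then there is a natural transformation $\Phi\co\ol{\mc X}\to Y$ with $\Phi(p)=u$ which extends all $\Phi_i$.
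\end{enumerate}
\end{lemma}

\begin{proof}
For $x\co M\to\mc X$ let $q$ and $r$ be the projections of $M\times_{\mc X}N$ to $M$ and $N$. Then $q$ is a connected cover and $q^*x=r^*p$. Any natural transformation $\Phi$ satisfies $q^*\Phi(x)=r^*\Phi(p)$, so (i) follows from (P3).

In (ii), the restriction of $r^*u$ to the preimage of $M_i=|x|^{-1}(U_i)$ equals $q^*\Phi_i(x|_{M_i})$. By (P3) there is a unique plot $\Phi(x)$ with $q^*\Phi(x)=r^*u$. By uniqueness, $\Phi$ is natural and extends the $\Phi_i$. For $x=p$, restriction to the diagonal gives $\Phi(p)=u$.
\end{proof}

\begin{thm}\label{ff}
For a Lie groupoid $H$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item All isotropy groups of $H$ are discrete.
\item For each Lie groupoid $G$, the assignment $f\mapsto\ol f$ is a bijection from the isomorphism classes of morphisms $[G]\to[H]$ to the natural transformations $\ol G\to\ol H$.
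\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), so that $[H]$ is \'etale. Choose a connected cover $p\co N\to[G]$ by Lemma~\ref{cover}. If $\ol f=\ol{f'}$, then $fp\cong f'p$, and hence $f\cong f'$ by Lemma~\ref{descent}.

Let $\eta\co\ol G\to\ol H$ be natural, and let $h\co N\to[H]$ represent $\eta(p)$. The groupoid $R=N\times_{[G]}N\rightrightarrows N$ has connected $s$-fibers. Since $ps\cong pt$, naturality provides an isomorphism $\theta\co hs\to ht$. Its restriction to the units is an automorphism $\theta_0$ of $h$. After replacing $\theta$ by $\theta\circ s^*\theta_0^{-1}$, we may assume that $\theta$ is the identity on the units. On the manifold of composable pairs $(g',g)$ consider
\[
\theta(g'g)^{-1}\,\theta(g')\,\theta(g).
\]
This is an automorphism of the pullback of $h$ along the connected cover $(g',g)\mapsto s(g)$. By Lemma~\ref{descent} it comes from $N$. It is trivial on pairs of units, and hence everywhere. Thus $(h,\theta)$ is a descent datum. It defines a morphism $f\co[G]\to[H]$ with $fp\cong h$. Proposition~\ref{isplot} and Lemma~\ref{extend}(i) give $\ol f=\eta$.

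If (i) fails, then some isotropy group of $H$ has a nontrivial one-parameter subgroup. This subgroup and the trivial homomorphism define non-isomorphic morphisms from the stack of the Lie group $G=\R$ to $[H]$. They induce the same natural transformation, because all principal $\R$-bundles are trivial.
\end{proof}

\section{From local charts to groupoids}\label{sec_charts}

Theorem~\ref{ff} shows that two orbifold charts are automatically equivalent on their overlap. However, it provides these equivalences only up to isomorphism, which is not enough to glue stacks. In this section we use (P1)--(P3) to overcome this difficulty. A \textit{local model} of a presheaf $X$ is an isomorphism $\ol{\mc U}\to X|_U$, where $\mc U$ is an \'etale stack and $U\subseteq|X|$ is open. Each orbifold chart is a local model.

\begin{thm}\label{rep}
Let $X$ be a plot space such that $|X|$ is covered by countably many local models of the same dimension $n$. Then $X$ is isomorphic to $\ol G$ for an \'etale Lie groupoid $G$.
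\end{thm}

We fix such local models $\ol{\mc U_i}\to X|_{U_i}$. By Theorem~\ref{ff}, they determine equivalences between $\mc U_i$ and $\mc U_j$ over $U_i\cap U_j$. Hence it makes sense to call a plot of $X$ \textit{submersive} at a point if it is so in a local model. We call it a \textit{connected cover} if its part over each $U_i$ is a connected cover of $\mc U_i$. The next two lemmas also apply to $\ol{\mc X}$ for any \'etale stack $\mc X$.

\begin{lemma}\label{submersive}
Each plot $z\in X(M)$ extends to a plot on $M\times\R^k$, for some $k$, which is submersive at all points of $M=M\times\{0\}$.
\end{lemma}

\begin{proof}
Choose \'etale groupoids representing the $\mc U_i$, and cover their object manifolds by countably many copies of $\R^n$. By (P1) this defines a submersive plot $v$ on the disjoint union $V$ of these copies. Call an open set $A\subseteq M$ \textit{small} for $z$ if $z|_A=a^*v$ for a smooth map $a\co A\to V$. The small sets cover $M$, and disjoint unions of small sets are small. By dimension theory, $M$ is a finite union of closed sets $K_0,\ldots,K_r$ each of which has a small neighborhood.

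If a plot $z'$ on $M\times\R^k$ extends $z$, then each $K_j$ also has a neighborhood in $M\times\R^k$ which is small for $z'$. To see this, let $A$ be a connected small set for $z$. It lies over some $U_i$. There, $z'$ is represented by a principal bundle of an \'etale groupoid. The projection of this bundle is a local homeomorphism, and it has a section over $A$. A section of a sheaf over a closed subset of a paracompact space extends to a neighborhood \cite[Th\'eor\`eme~II.3.3.1]{Godement}. So $A$ has a small neighborhood in $A\times\R^k$, and these neighborhoods are disjoint for disjoint sets $A$.

Submersivity at a point persists under extension. By induction over the $K_j$, it therefore suffices to prove the following claim. \textit{If $K\subseteq M$ is closed and lies in a small set $A$, then $z$ extends to a plot on $M\times\R^n$ which is submersive along $K$.}

Write $z|_A=a^*v$. Choose a smooth function $\chi$ on $M$ with $\chi|_K=1$ and $\supp\chi\subseteq A$. Choose a smooth function $\beta$ on $\R$ which vanishes on $(-\infty,0]$ and satisfies $\beta(1)=1$. On $A\times\R^n\times\R$ we take the pullback of $v$ by
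\[
(m,y,t)\mapsto a(m)+\chi(m)\beta(t)y,
\]
where the sum is formed in the copy of $\R^n$ containing $a(m)$. On the complement of $\supp\chi\times\R^n\times[0,\infty)$ in $M\times\R^n\times\R$ we take $\pr^*z$. These two plots agree on the overlap, so (P2) glues them to a plot $w$. The restriction of $w$ to $M\times\{0\}\times\R$ is locally a pullback from $M$. By (P3) it is a pullback, and setting $t=-1$ shows that it equals $\pr^*z$. Hence the restriction of $w$ to $t=1$ extends $z$. It is submersive along $K$ because of the variable $y$.
\end{proof}

\begin{lemma}\label{dominate}
Let $x\in X(M)$.
\begin{enumerate}[\rm(i)]
\item Suppose that the maps $h_k$ in Construction~\ref{handles} satisfy $h_k^*(x|_{B_k})=x|_{A_k}$. Then there is a plot $w\in X(L)$ which equals $\pr^*x$ on $M\times D$ and $\pr^*(x|_{A_k})$ on each handle $A_k\times E$.
\item If $x$ is submersive, then there are a connected cover $w\in X(L)$ and an open embedding $e\co M\times\R^l\to L$, for some $l$, with $e^*w=\pr^*x$.
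\item In any case, $x$ is a pullback of a connected cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (P1) and (P2), applied to $M\times D$ and the union of the handles. Part (iii) follows from (ii) and Lemma~\ref{submersive}.

For (ii) choose connected covers $u_i\co N_i\to\mc U_i$ by Lemma~\ref{cover}. After multiplying with Euclidean spaces, $M$ and all $N_i$ have the same dimension. Then $x$ and the $u_i$ define a submersive plot $x^+$ on $M^+=M\sqcup\coprod_iN_i$.

Let $m\in M^+$ lie over $U_i$. Near $m$ and near a suitable point of $N_i$, the plots $x^+$ and $u_i$ are given by submersions to the object manifold of $\mc U_i$ which take the same value at these two points. By the normal form of submersions, there is a diffeomorphism $h$ from a neighborhood of $m$ onto an open subset of $N_i$ with $h^*u_i=x^+$. For each $i$ we choose countably many such diffeomorphisms whose domains cover $|x^+|^{-1}(U_i)$. We attach handles to $M^+$ for all of them. Then (i) provides a submersive plot $w$.

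Let $F$ be a fiber of $w$ in the local model $\mc U_i$. The part of $F$ above $M^+\times D$, or above a handle, is the product of a fiber of $x^+$ or of its restriction with $D$, respectively with $E$. So each point of $F$ can be joined within $F$ to a point above $M^+\times D$. From there it can be moved to the first foot of a handle ending in $N_i\times D$, and then along this handle. The part of $F$ above $N_i\times D$ is connected. Hence $F$ is connected.
\end{proof}

We have no control over the isomorphisms with which (P2) attaches the handles. The proof above works for any choice of them. The benefit of a connected cover is that it makes the gluing of the local models unique.

\begin{lemma}\label{glue}
Let $u\in X(N)$ be a connected cover. Then there are an \'etale stack $\mc X$, a connected cover $p\co N\to\mc X$ and a natural transformation $\Phi\co\ol{\mc X}\to X$ with $\Phi(p)=u$, such that $\Phi$ is a homeomorphism on points and an isomorphism over each $U_i$.
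\end{lemma}

\begin{proof}
Let $p_i\co N_i\to\mc U_i$ represent the part of $u$ over $U_i$. The Lie groupoid $R_i=N_i\times_{\mc U_i}N_i\rightrightarrows N_i$ has connected $s$-fibers and discrete isotropy groups. Over $U_i\cap U_j$, the equivalence between $\mc U_i$ and $\mc U_j$ carries $p_i$ to a map isomorphic to $p_j$. Hence the restrictions of $R_i$ and $R_j$ to $N_i\cap N_j$ admit an isomorphism which is the identity on objects.

Such an isomorphism is unique, also over any smaller open subset of $|X|$. Indeed, if $\psi$ and $\psi'$ are two of them, then $g\mapsto\psi'(g)^{-1}\psi(g)$ maps each connected $s$-fiber continuously to a discrete isotropy group, and it is trivial on the unit.

Therefore these isomorphisms satisfy the cocycle condition. They glue the $R_i$ to a Lie groupoid $R\rightrightarrows N$ with orbit space $|X|$. Its arrow space is second-countable. It is Hausdorff, because two arrows with the same source lie in a common open set $R_i$. By (G3) the stack $\mc X=[R]$ is \'etale, and the canonical map $p\co N\to\mc X$ is a connected cover. Over $U_i$ the pair $(\mc X,p)$ is equivalent to $(\mc U_i,p_i)$. This gives isomorphisms $\ol{\mc X}|_{U_i}\to X|_{U_i}$ which send $p|_{N_i}$ to $u|_{N_i}$. Now Lemma~\ref{extend}(ii) provides $\Phi$.
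\end{proof}

By Lemma~\ref{dominate}, connected covers of $X$ exist. We fix one, together with $\mc X$, $p$ and $\Phi$ as in Lemma~\ref{glue}.

\begin{lemma}\label{lift}
Let $y\co L\to\mc X$ be a connected cover. Let $e\co L\to L'$ be smooth, and let $w\in X(L')$ satisfy $e^*w=\Phi(y)$. Then there is $y'\in\ol{\mc X}(L')$ with $\Phi(y')=w$ and $e^*y'=y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{dominate}(iii) we may assume that $w$ is a connected cover. Let $\mc X'$, $p'$ and $\Phi'$ be the data which Lemma~\ref{glue} assigns to $w$. Since $\Phi'(e^*p')=\Phi(y)$, the isomorphisms $(\Phi')^{-1}\Phi\co\ol{\mc X}|_{U_i}\to\ol{\mc X'}|_{U_i}$ send the part of $y$ over $U_i$ to that of $e^*p'$. By Lemma~\ref{extend}(ii) they extend to $\Psi\co\ol{\mc X}\to\ol{\mc X'}$ with $\Psi(y)=e^*p'$. Lemma~\ref{extend}(i) gives $\Phi'\Psi=\Phi$.

By Theorem~\ref{ff}, $\Psi$ is induced by a morphism of stacks, and this morphism is an equivalence over each $U_i$. Hence it is an equivalence, and $\Psi$ is invertible. The plot $y'=\Psi^{-1}(p')$ has the required properties.
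\end{proof}

\begin{proof}[Proof of Theorem~\ref{rep}]
We show that $\Phi$ is an isomorphism. Let $z\in X(M)$. Choose $a,b$ such that $L'=(N\times\R^a)\sqcup(M\times\R^b)$ has pure dimension, and let $w\in X(L')$ be pulled back from $u$ and $z$. By Lemma~\ref{lift}, applied to $p$ and the zero section $N\to L'$, the plot $w$ lies in the image of $\Phi$. Hence so does $z$, and $\Phi$ is surjective.

Now let $x_1,x_2\in\ol{\mc X}(M)$ satisfy $\Phi(x_1)=\Phi(x_2)=z$. We first assume that $x_1$ and $x_2$ are submersive. Lemma~\ref{dominate}(ii), applied to $x_1\sqcup x_2$, gives a connected cover $y\co L\to\mc X$ and open embeddings $e_1,e_2\co M\times\R^l\to L$ with $e_j^*y=\pr^*x_j$. The diffeomorphism $e_2e_1^{-1}$ preserves $\Phi(y)$. We attach one handle for it to $L$. By Lemma~\ref{dominate}(i), the resulting manifold $L'$ carries a plot $w$ which equals $\pr^*\Phi(y)$ on $L\times D$ and $\pr^*z$ on the handle $M\times\R^l\times E$.

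By Lemma~\ref{lift} we have $w=\Phi(y')$ for a plot $y'$ which equals $\pr^*y$ on $L\times D$. Since $\Phi$ is injective over each $U_i$, the restriction of $y'$ to the handle agrees with $\pr^*x_1$ over each $U_i$. By (P3) it equals $\pr^*x$ for some $x\in\ol{\mc X}(M)$. Restriction to the two feet gives $x_1=x=x_2$.

In the general case, use Lemma~\ref{submersive} to extend $x_j$ to a plot $\tilde x_j$ on $M\times\R^k$ which is submersive near $M$. We may take the same $k$ for $j=1,2$. Let $\beta\co\R\to\R$ be smooth with $\beta|_{[-1,1]}=0$ and $\beta(\pm2)=1$. Along the map $(m,\xi,t)\mapsto(m,\beta(t)\xi)$ we pull back $\Phi(\tilde x_1)$ to the set $\{t<1\}$ and $\Phi(\tilde x_2)$ to the set $\{t>-1\}$. Both plots equal $\pr^*z$ on the overlap. By (P2) and the surjectivity of $\Phi$, they are restrictions of $\Phi(y)$ for some $y\in\ol{\mc X}(M\times\R^k\times\R)$.

Let $y_t$ be the restriction of $y$ to $M\times\{0\}\times\{t\}$. The first case, applied on a neighborhood of $M$ in $M\times\R^k$, gives $y_{-2}=x_1$ and $y_2=x_2$. On each of the sets $M\times\{0\}\times(-\infty,1)$ and $M\times\{0\}\times(-1,\infty)$ we have $\Phi(y)=\pr^*z$. So there $y$ is locally a pullback from $M$. Now (P3) yields $y_{-2}=y_0=y_2$.
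\end{proof}

Theorem~\ref{rep}, Proposition~\ref{isplot} and (G4) give the following characterization.

\begin{cor}\label{objects}
A presheaf is an orbifold if and only if it is isomorphic to $\ol G$ for a proper \'etale Lie groupoid $G$.
\end{cor}

\section{Reduction to surfaces}\label{sec_surf}

In this section $H$ is a proper \'etale Lie groupoid. We prove that plots of dimension at most $2$ already determine the maps into $\ol H$.

\begin{thm}\label{surfaces}
Let $G$ be a Lie groupoid and $d\geq2$. Then each natural transformation $\ol G{}^{(d)}\to\ol H{}^{(d)}$ extends uniquely to a natural transformation $\ol G\to\ol H$.
\end{thm}

The proof uses thickened graphs. A \textit{graph} in a manifold $M$ consists of a countable set $F$ of \textit{vertices}, a map $F\to M$, and countably many \textit{edges}. An edge is a pair of vertices together with a smooth path $\gamma_k\co(0,3)\to M$ which rests at the first vertex on $(0,1]$ and at the second on $[2,3)$. We apply Construction~\ref{handles} to the $0$-manifold $F$, with one handle for each edge. This gives a surface $S$ and a smooth map $c\co S\to M$. The map $c$ is constant on the \textit{disc} $\{v\}\times D$ of each vertex $v$ and equals $\gamma_k(\tau)$ on the $k$-th handle.

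For an open set $W\subseteq M$ let $S(W)$ be the union of the discs of the vertices in $W$ and of the handles of the edges running in $W$. Then $S(W\cap W')=S(W)\cap S(W')$. We call the graph a \textit{net} if $S(W)$ is connected for each connected open set $W$. In particular, the vertices of a net are dense. A graph is \textit{subordinate} to an open cover if each edge runs in a member of the cover.

Any two graphs subordinate to a given cover are contained in a net subordinate to it. To see this, form their disjoint union and add a countable dense set of vertices. Then choose a countable basis of balls which refines the cover. For each of these balls and any two vertices in it, add an edge joining them within the ball. We may number the old handles by positive integers and the new ones by negative integers. Then the two old surfaces are open subsets of the new one.

\begin{lemma}\label{net}
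Let $c\co S\to M$ come from a net, let $W\subseteq M$ be open, and let $a,b\co W\to[H]$. Then each isomorphism $\theta\co ac\to bc$ on $S(W)$ is the pullback of a unique isomorphism $a\to b$.
\end{lemma}

\begin{proof}
Uniqueness holds because the vertices are dense and $H_1$ is Hausdorff. So existence is a local question. The continuous maps $|a|,|b|\co W\to|H|$ agree on the vertices, and hence everywhere. By (G4) we may assume that $W$ is a ball and that $a,b$ are smooth maps to $V$, where $[\Gamma\ltimes V]$ is an open substack of $[H]$ and $\Gamma$ is finite. On the connected surface $S(W)$, the isomorphism $\theta$ is a single element $g\in\Gamma$ with $gac=bc$. By density, $ga=b$.
\end{proof}

\begin{prop}\label{boman}
Let $M$ be a manifold. Suppose that to each smooth map $c\co S\to M$ with $\dim S\leq2$ there is assigned a plot $\eta(c)\in\ol H(S)$, and that $\eta(ce)=e^*\eta(c)$ for all smooth maps $e$ between such manifolds. Then there is a unique $x\in\ol H(M)$ with $\eta(c)=c^*x$ for all $c$.
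\end{prop}

\begin{proof}
Uniqueness follows from Lemma~\ref{net}. On points, $\eta$ defines a map $f\co M\to|H|$. It is continuous along smooth curves, since $fc=|\eta(c)|$. Each convergent sequence in $M$ has a subsequence of the form $c(1/j)$ for a smooth curve $c\co\R\to M$ \cite[2.8]{KrMi}. Hence $f$ is continuous.

We first construct $x$ on an open set $B\cong\R^{\dim M}$ which $f$ maps into a chart $[\Gamma\ltimes V]$. Let $c\co S\to B$ with $S$ connected. The $\Gamma$-covering of $S$ underlying $\eta(c)$ is trivial along each smooth loop, because the image of the loop in $B$ extends to a smooth map $\R^2\to B$. So $\eta(c)$ is represented by a smooth map $\tilde c\co S\to V$, which is unique up to the action of $\Gamma$.

We claim that for $\sigma_1,\ldots,\sigma_r\in S$ the orbit
\[
O(m_1,\ldots,m_r)=\Gamma\cdot\big(\tilde c(\sigma_1),\ldots,\tilde c(\sigma_r)\big)\subseteq V^r
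\]
depends only on the points $m_j=c(\sigma_j)$. By passing a curve through the $\sigma_j$, we reduce to the case $S=\R$ and $\sigma_j=j$. Two such curves are joined by the linear homotopy $C\co\R^2\to B$, for which $C(j,\cdot)=m_j$. The path $\widetilde C(j,\cdot)$ runs in a finite orbit and is therefore constant. This proves the claim.

Consider the conditions
\[
\big(a(m_1),\ldots,a(m_r)\big)\in O(m_1,\ldots,m_r)\qquad(r\geq1,\ m_1,\ldots,m_r\in B)
\]
on a point $a$ of the compact space $\prod_{m\in B}O(m)$. They are closed. Any finitely many of them can be satisfied by lifting a curve through the points involved. Hence some map $a\co B\to V$ satisfies them all.

Let $c\co S\to B$ be as above. On each finite subset of $S$ we have $ac=g\tilde c$ for some $g\in\Gamma$. As $\Gamma$ is finite, one element $g$ works on all of $S$. In particular, $a$ sends smooth curves to smooth curves. By Boman's theorem \cite{Boman}, such a map is smooth. Thus $a$ defines a plot on $B$ with $\eta(c)=c^*a$ for all $c\co S\to B$.

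Now cover $M$ by such sets $B_k$, with plots $a_k$. Let $c\co S\to M$ come from a net subordinate to $(B_k)$, so that the sets $S(B_k)$ cover $S$. Choose a representative of $\eta(c)$ and isomorphisms from it to $a_kc$ on $S(B_k)$. By Lemma~\ref{net}, the transition isomorphisms on the sets $S(B_k\cap B_l)$ descend to a cocycle of isomorphisms between the $a_k$. It glues them to a plot $x\in\ol H(M)$ with $c^*x=\eta(c)$.

Let $c'\co S'\to M$ be any smooth map with $\dim S'\leq2$. Let $e\co S''\to S'$ come from a net in $S'$ subordinate to the preimages of the $B_k$. Then $c'e$ comes from a graph in $M$ subordinate to $(B_k)$. Choose a subordinate net which contains this graph and the first net. The construction above, applied to the new net, gives a plot $x'$ with $c^*x'=\eta(c)$ and $(c'e)^*x'=\eta(c'e)$. Lemma~\ref{net} for $c$ shows that $x'=x$. Hence $e^*(c'^*x)=e^*\eta(c')$, and Lemma~\ref{net} for $e$ gives $c'^*x=\eta(c')$.
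\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
Let $\zeta\co\ol G{}^{(d)}\to\ol H{}^{(d)}$ be natural, and let $y\in\ol G(M)$. By Proposition~\ref{boman} there is a unique $x\in\ol H(M)$ with $c^*x=\zeta(c^*y)$ for all $c\co S\to M$ with $\dim S\leq2$. By uniqueness, the assignment $y\mapsto x$ is natural, it extends $\zeta$, and it is the only such extension.
\end{proof}

\section{The orbifold category in terms of marked groupoids}\label{sec_cat}

We can now compare the categories. Let $\Orb_d$ be the category whose objects are the presheaves isomorphic to $X^{(d)}$ for an orbifold $X$, and whose morphisms are all natural transformations. Thus $\Orb_\infty=\Orb$.

\begin{thm}\label{main}
Definition~\ref{defpgr} yields a category $\Pgr_d$ if and only if $d\geq2$. In this case, the assignments
\[
[(G,\alpha,X)]\mapsto X,\qquad[\varphi]\mapsto\varphi_*
\]
define an isomorphism of categories $\Pgr_d\to\Orb_d$, and the restriction functor $\Orb\to\Orb_d$ is an equivalence. In particular, $\Orb$ is isomorphic to $\Pgr_\infty$.
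\end{thm}

\begin{proof}
For $d\leq1$ see Example~\ref{wall}. Let $d\geq2$. By Corollary~\ref{objects}, the objects of $\Orb_d$ are exactly the presheaves which occur in $d$-marked groupoids. By Theorem~\ref{surfaces}, restriction is an equivalence $\Orb\to\Orb_d$.

Let $(G,\alpha,X)$ and $(H,\beta,Y)$ be $d$-marked groupoids. By Theorems~\ref{ff} and~\ref{surfaces}, the natural transformations $X\to Y$ correspond bijectively to the isomorphism classes of morphisms $[G]\to[H]$. This correspondence respects composition, so isomorphisms correspond to equivalences. By (G1), each natural transformation $X\to Y$ is of the form $\varphi_*$ for a homomorphism $\varphi\co K\to H$. Here $K$ is a pullback of $G$ to an open cover, marked so that $K\to G$ is a unit weak equivalence. Applying this to $\id_X$, we see that two $d$-marked groupoids are unit Morita equivalent if and only if they have the same presheaf $X$.

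Unit Morita equivalent homomorphisms clearly induce the same natural transformation. Conversely, suppose that
\[
\varphi\co(G,\alpha,X)\to(H,\beta,Y)\quad\text{and}\quad\varphi'\co(G',\alpha',X)\to(H',\beta',Y)
\]
satisfy $\varphi_*=\varphi'_*$. Choose unit weak equivalences $\eps\co K\to G$ and $\eps'\co K\to G'$. We identify $[H]$ and $[H']$ with one stack $\mc Y$ by an equivalence which induces $\id_Y$. Let $L$ be the proper \'etale groupoid with
\[
L_0=H_0\times_{\mc Y}H'_0,\qquad L_1=L_0\times_{\mc Y}L_0.
\]
Its objects are isomorphisms in $\mc Y$ from a point of $H_0$ to a point of $H'_0$. Its arrows are the pairs of arrows of $H$ and $H'$ which intertwine two such isomorphisms. The projections $\delta\co L\to H$ and $\delta'\co L\to H'$ are weak equivalences which induce the same marking on $L$.

The morphisms $[K]\to\mc Y$ given by $\varphi\eps$ and $\varphi'\eps'$ induce the same natural transformation. Hence they are isomorphic. An isomorphism between them is precisely a homomorphism $\chi\co K\to L$ with $\delta\chi=\varphi\eps$ and $\delta'\chi=\varphi'\eps'$. So $\varphi$ and $\varphi'$ are unit Morita equivalent.

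Thus both kinds of unit Morita equivalence are equivalence relations, and the two assignments are bijective. Composable representatives exist, because above we could prescribe the target groupoid $H$. Since $(\psi\varphi)_*=\psi_*\varphi_*$, their composite is independent of all choices and corresponds to the composition in $\Orb_d$.
\end{proof}

In particular, each orbifold map is induced by a groupoid homomorphism. It therefore has smooth equivariant lifts in small charts, although Definition~\ref{deforb} does not require them. We now relate Theorem~\ref{main} to the reduced case.

\begin{cor}\label{reduced}
The category of second-countable reduced orbifolds of \cite{Pohl} is isomorphic to a full subcategory of $\Orb$, by a functor which preserves the underlying spaces. Up to isomorphism, this subcategory consists of the orbifolds covered by charts with effective group actions.
\end{cor}

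\begin{proof}
Let $\varphi,\psi\co G\to H$ be weak equivalences between proper effective \'etale groupoids with $|\varphi|=|\psi|$. Their object maps are local diffeomorphisms. By \cite[Lemma~2.11]{MM}, their germs at any $x\in G_0$ differ by the germ of an arrow of $H$. By effectiveness this arrow is unique, and it depends smoothly and naturally on $x$. So $\varphi$ and $\psi$ are naturally isomorphic. Together with Theorem~\ref{ff} and (G1), this shows that an isomorphism $\ol G\to\ol H$ is determined by its effect on points.

By \cite[Sections~6 and~7]{Pohl}, the category of reduced orbifolds is isomorphic to the category formed as in Definition~\ref{defpgr} from proper effective \'etale groupoids marked by topological spaces. In each of its objects choose a representative $(G,\alpha,Q)$. Let $X$ be the presheaf $\ol G$ with its points renamed by $\alpha$, so that $|X|=Q$. Effectiveness is Morita invariant. By the first paragraph, restricting markings to points is thus a bijection from the groupoids marked by $X$ onto the class of $(G,\alpha,Q)$. This bijection preserves and reflects unit weak equivalences. Hence it identifies the groupoid category of \cite{Pohl} with a full subcategory of $\Pgr_\infty$, and Theorem~\ref{main} applies.
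\end{proof}

For $d=\infty$, the proof of Theorem~\ref{main} uses properness only to identify the objects. With Theorem~\ref{rep} and Proposition~\ref{isplot} in place of Corollary~\ref{objects}, it gives the following extension.

\begin{thm}\label{etale}
The category of $\infty$-marked \'etale Lie groupoids, defined as $\Pgr_\infty$ but without properness, is isomorphic to the category of those plot spaces which are covered by countably many local models of the same dimension.
\end{thm}

\begin{remark}\label{paracompact}
In \cite{Pohl}, paracompact orbifolds are considered as well. To include them, require in Definition~\ref{deforb} that $|X|$ be paracompact and allow arbitrarily many charts. The components of $|X|$ are then open and second-countable. By (P1), the presheaf $X$ is determined by its restrictions to them, and each natural transformation sends components into components. Hence Theorem~\ref{main} and Corollary~\ref{reduced} carry over componentwise to groupoids with paracompact base and orbit space.
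\end{remark}

\begin{remark}\label{twocells}
Let $f\co[G]\to[H]$ be a morphism, where $G$ and $H$ are proper \'etale and $|G|$ is connected. Let $A$ be the group of $2$-automorphisms of $f$. It embeds in an isotropy group of $H$, so it is finite. For a manifold $M$, consider the orbifold maps $\ol M\times\ol G\to\ol H$ which agree with $\ol f\circ\pr$ locally on $M$. By Theorem~\ref{ff}, they correspond to the isomorphism classes of morphisms $M\times[G]\to[H]$ which are locally isomorphic to $f\circ\pr$. By Lemma~\ref{descent}, the sheaf of automorphisms of $f\circ\pr$ on $M$ is the constant sheaf $A$. Hence these maps are classified by $\ol A(M)$. So the category $\Orb$ determines the presheaf $\ol A$ and, by Theorem~\ref{ff} again, the group $A$.
\end{remark}

\end{document}
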